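\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\bin}{\{0,1\}}
\newcommand{\ang}[1]{\langle#1\rangle}

\title{Plank covers of the hypercube and linear bounds for edge slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A plank is the region between two parallel hyperplanes. We prove a lower bound for collections of planks that cover the vertices of the hypercube $\{0,1\}^n$. It is a discrete counterpart of Ball's plank theorem, and it is tight up to a constant factor.

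Our main application is to the conjecture that $\Omega(n)$ hyperplanes are needed to slice all edges of the hypercube. We prove the conjecture for hyperplanes with real coefficients whose normal vectors are spread, meaning that a constant fraction of the entries are at least a constant times the average entry in absolute value. All but an exponentially small fraction of unit vectors are spread. The collection may also contain hyperplanes whose normal vectors consist of any number of separated layers of bounded integers, so the result includes the case of bounded integer coefficients due to Sauermann and Xu. For arbitrary hyperplanes the conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction}

For a non-zero vector $a\in\R^n$ and real numbers $b$ and $w>0$, the \emph{plank} with normal vector $a$ and width $w$ is the set
\[P(a,b,w)=\{x\in\R^n : |\ang{a,x}-b|\le w/2\}.\]
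Note that we measure the width in terms of the values of $\ang{a,x}$. How many planks, and how wide, are needed to cover the vertices of the hypercube $\bin^n$? Two planks of arbitrarily small width around the hyperplanes $x_1=0$ and $x_1=1$ are enough, so the question is only interesting under some condition on the normal vectors.

Two versions of this question are well understood. The first asks to cover the solid cube $[0,1]^n$. Ball~\cite{Ball}, building on work of Bang~\cite{Bang}, proved that planks $P(a^{(j)},b_j,w_j)$ covering $[0,1]^n$ satisfy $\sum_j w_j/\|a^{(j)}\|_1\ge 1$. The second asks to cover $\bin^n$ by hyperplanes, that is, by planks of width zero. If no normal vector has a zero entry, then such a cover is called \emph{skew}, and it has size at least $n/2$ (see~\cite{IKV,LR,SXessential}). Sauermann and Xu~\cite{SXnondegenerate} obtained the same bound under a weaker nondegeneracy condition, namely that for every vertex $v$ and every index $i$ some hyperplane through $v$ involves the variable $x_i$.

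Neither result applies directly to covers of the vertices by planks of positive width. Ball's theorem provides an uncovered point which may be far from every vertex. The proofs for hyperplanes use a polynomial of small degree that vanishes on the covered vertices, while a plank with real coefficients may contain vertices with exponentially many different values of $\ang{a,x}$. Our first result handles this situation.

\begin{theorem}\label{thm:plank}
Let $P_j=P(a^{(j)},b_j,w_j)$ for $j=1,\dots,m$ be planks in $\R^n$. Let $N\ge 1$ and $\alpha_1,\dots,\alpha_m>0$, and suppose that for each $j$ at least $N$ entries of $a^{(j)}$ have absolute value at least $\alpha_j$. If the planks cover $\bin^n$, then
\[\sum_{j=1}^m \lceil w_j/\alpha_j\rceil\ge N/20.\]
More generally, let $G$ be a real polynomial of degree at most $d$ that is not identically zero on $\bin^n$. If the planks cover all $v\in\bin^n$ with $G(v)\ne0$, then $\sum_{j=1}^m \lceil w_j/\alpha_j\rceil\ge N/20-d$.
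\end{theorem}

The bound is tight up to the constant factor. To see this, take the normal vector $(1,\dots,1)$ with $N=n$ and $\alpha_j=1$, and use either $n+1$ thin planks or one plank of width $n$.

For a positive integer $K$, we call a non-zero vector $a\in\R^n$ \emph{$K$-spread} if at least $n/K$ of its entries have absolute value at least $\|a\|_1/(Kn)$. By Theorem~\ref{thm:plank}, any $m$ planks with $K$-spread normal vectors that cover $\bin^n$ satisfy
\[\frac mn+\sum_{j=1}^m\frac{w_j}{\|a^{(j)}\|_1}\ge\frac1{20K^2}.\]
So for spread normal vectors, Ball's inequality remains true up to a constant when only the vertices have to be covered, provided that each plank is charged an additional $1/n$.

Our motivation comes from the edge slicing problem. A hyperplane $\ang{a,x}=b$ \emph{slices} an edge $vv'$ of the hypercube if one of the numbers $\ang{a,v}$ and $\ang{a,v'}$ is smaller than $b$ and the other is larger than $b$. It is an old conjecture that slicing all edges of the $n$-dimensional hypercube takes $\Omega(n)$ hyperplanes; we refer to the survey of Saks~\cite{Saks} for its history and its connection with threshold circuits. The best known constructions use $4n/5+O(1)$ hyperplanes~\cite{Soiffer}. The lower bound $\Omega(\sqrt n)$ of O'Neil~\cite{ONeil} was improved successively by Yehuda and Yehudayoff~\cite{YY}, by Klein~\cite{Klein}, by Sauermann and Xu~\cite{SXslicing}, and by Xie~\cite{Xie}. The last of these proves the bound $n^{8/9}/(\log n)^{O(1)}$, and its arXiv title announces $n^{1-o(1)}$.

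A linear lower bound is known when all normal vectors have non-negative entries~\cite{AZ,GL}, when they lie in $\{1,-1\}^n$ (see~\cite{ABCO} and~\cite[Proposition~3.75]{Saks}), and more generally when their entries are bounded integers~\cite{SXnondegenerate}. The last two results reduce the problem to exact hyperplane covers, and for this they need $\ang{a,x}$ to take only a bounded number of values near the threshold. As far as we know, no linear bound was available even for normal vectors with all entries in $[-2,-1]\cup[1,2]$.

We prove the conjecture for all spread normal vectors, together with a second class of a quite different kind. We call a vector $a\in\R^n$ \emph{$K$-layered} if for some $r\ge1$ it can be written as
\[a=\lambda_1c^{(1)}+\dots+\lambda_rc^{(r)},\qquad\text{where } c^{(t)}\in\{-K,\dots,K\}^n\text{ and }\lambda_t>\sum_{s>t}\lambda_s\|c^{(s)}\|_1\text{ for } t=1,\dots,r.\]
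For $t=r$ the condition means $\lambda_r>0$. There is no restriction on the number $r$ of layers.

\begin{theorem}\label{thm:slicing}
Let $K$ be a positive integer, and let $\cH$ be a collection of hyperplanes in $\R^n$, each having a normal vector that is $K$-spread or $K$-layered. Then there are at most $240K^2|\cH|$ indices $i$ such that all hypercube edges in direction $i$ are sliced by $\cH$. In particular, if $\cH$ slices every edge, then $|\cH|\ge n/(240K^2)$.
\end{theorem}

For fixed $K$ this is tight up to a constant factor, as the $n$ hyperplanes $x_1+\dots+x_n=t-1/2$ with $t=1,\dots,n$ show. The theorem makes no assumption on the constant terms of the hyperplanes, or on how the different normal vectors are related to each other.

Being spread is the typical behavior of a vector. By standard concentration bounds for Gaussian variables, a uniformly random unit vector is $2$-spread with probability $1-e^{-\Omega(n)}$. Spread vectors can also have very uneven entries. For $0\le\beta<1$, any vector obtained from $(1^{-\beta},2^{-\beta},\dots,n^{-\beta})$ by permuting the entries and changing signs is $\lceil1/(1-\beta)\rceil$-spread.

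The layered vectors include all vectors in $\{-K,\dots,K\}^n$ (take $r=1$), so Theorem~\ref{thm:slicing} contains the linear bound of~\cite{SXnondegenerate}, with a worse constant. They also include every vector in which each non-zero entry exceeds the sum of all later entries in absolute value, for some ordering of the coordinates, and every integer vector whose entries can be written in a common base $B>Kn$ with digits in $\{-K,\dots,K\}$. Thus exponentially large coefficients are allowed.

For spread normal vectors we also obtain the correct order of magnitude for faces of every dimension.

\begin{corollary}\label{cor:faces}
Let $K$ be a positive integer and $1\le q\le n$. Let $\cH$ be a collection of hyperplanes with $K$-spread normal vectors such that every $q$-dimensional face of $[0,1]^n$ meets some hyperplane in $\cH$. Then $|\cH|\ge n/(60K^2q)$.
\end{corollary}

Here the hyperplanes $x_1+\dots+x_n=tq$ for $t=1,\dots,\lfloor n/q\rfloor$ give a matching construction. The case $q=2$ shows that a depth-two threshold circuit for parity, whose bottom gates have $K$-spread weights, needs at least $n/(120K^2)$ bottom gates. This holds even if the top gate also reads the inputs. Indeed, on a square that misses all bottom hyperplanes the circuit computes a single threshold function, which cannot be the parity of two bits.

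We stress that we do not prove the slicing conjecture in full, and that we do not improve the bounds above for completely arbitrary hyperplanes. For example, signed permutations of $(1,1/2,\dots,1/n)$ are not $K$-spread for any fixed $K$, and for these our method loses a logarithmic factor. Some further cases in which it gives a linear bound are described in Remark~\ref{rem:sparse}.

\medskip

\noindent\emph{Notation.} For $v\in\bin^n$ and $i\in\{1,\dots,n\}$, we write $v^i$ for the vertex obtained from $v$ by changing the $i$-th coordinate. The Euclidean norm is denoted by $\|\cdot\|$.

\section{Proofs}

We begin with Theorem~\ref{thm:plank}. Its proof uses the standard fact that a polynomial of small degree has small total influence (see for example Nisan and Szegedy~\cite{NS}, and see~\cite{IKV} for a Fourier-analytic treatment of skew covers). We apply this fact to a vector-valued polynomial, built as a tensor product of one vector $(1,p(x))$ for each plank. Detecting whether a linear form $p(x)$ is small through the direction of such a vector is an idea from Aaronson's postselection algorithm~\cite{Aaronson}, and it is related to the rational approximations used by Paturi and Saks~\cite{PS}. Cutting planks into thinner ones is a step in Ball's proof~\cite{Ball}.

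\begin{lemma}\label{lem:fourier}
Let $F\colon\R^n\to\R^M$ be a map whose coordinates are polynomials of degree at most $D$. Then
\[\sum_{v\in\bin^n}\sum_{i=1}^n\ang{F(v),F(v^i)}\ge(n-2D)\sum_{v\in\bin^n}\|F(v)\|^2.\]
\end{lemma}

\begin{proof}
Both sides are sums over the coordinates of $F$, so we may take $M=1$. On $\bin^n$, the polynomial $F$ is a linear combination of the functions $\chi_S(v)=\prod_{i\in S}(1-2v_i)$ with $|S|\le D$. These functions are pairwise orthogonal and satisfy $\sum_{i}\chi_S(v^i)=(n-2|S|)\chi_S(v)$. The inequality follows.
\end{proof}

The next proposition is the key step. It may be viewed as a version of the theorem on nondegenerate covers in~\cite{SXnondegenerate} for planks.

\begin{proposition}\label{prop:key}
Let $P_j=P(a^{(j)},b_j,w_j)$ for $j=1,\dots,m$ be planks, and let $G$ be a real polynomial of degree at most $d$ that is not identically zero on $\bin^n$. Call an index $i$ \emph{blocked} at a vertex $v$ if $G(v^i)=0$, or if there is some $j$ with $v\in P_j$ and $|a^{(j)}_i|\ge w_j$. Then there is a vertex $v\in\bin^n$ with $G(v)\ne0$ at which at most $20(m+d)$ indices are blocked.
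\end{proposition}

\begin{proof}
For $j=1,\dots,m$, put
\[p_j(x)=\frac{2(\ang{a^{(j)},x}-b_j)}{w_j}\qquad\text{and}\qquad u_j(x)=(1,p_j(x))\in\R^2,\]
so that $P_j$ is the set where $|p_j|\le1$. Define
\[F(x)=G(x)\cdot u_1(x)\otimes\dots\otimes u_m(x)\in\R^{2^m}.\]
The coordinates of $F$ are polynomials of degree at most $m+d$. As none of the vectors $u_j(x)$ is zero, we have $F(v)\ne0$ exactly when $G(v)\ne0$.

For a vertex $v$ and an index $i$, let $\gamma(v,i)=0$ if $G(v)G(v^i)=0$, and otherwise let
\[\gamma(v,i)=\prod_{j=1}^m\frac{|\ang{u_j(v),u_j(v^i)}|}{\|u_j(v)\|\,\|u_j(v^i)\|}.\]
Every factor here lies in $[0,1]$, and $\gamma(v,i)=\gamma(v^i,i)$. Inner products and norms are multiplicative under tensor products, so
\[\ang{F(v),F(v^i)}\le\gamma(v,i)\,\|F(v)\|\,\|F(v^i)\|\le\gamma(v,i)\cdot\frac{\|F(v)\|^2+\|F(v^i)\|^2}{2}.\]
We sum over all $v$ and $i$. By Lemma~\ref{lem:fourier} and the symmetry of $\gamma$, this gives
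\[(n-2(m+d))\sum_{v\in\bin^n}\|F(v)\|^2\le\sum_{v\in\bin^n}\|F(v)\|^2\sum_{i=1}^n\gamma(v,i).\]
Since $F$ is not identically zero on $\bin^n$, there is a vertex $v$ with $G(v)\ne0$ and
\begin{equation}\label{eq:angles}
\sum_{i=1}^n\bigl(1-\gamma(v,i)\bigr)\le2(m+d).
\end{equation}

\begin{claim}\label{claim:angle}
If $i$ is blocked at $v$, then $\gamma(v,i)\le9/10$.
\end{claim}

\begin{proof}
If $G(v^i)=0$, then $\gamma(v,i)=0$. Otherwise, take $j$ with $v\in P_j$ and $|a^{(j)}_i|\ge w_j$, and write $p=p_j(v)$ and $p'=p_j(v^i)$. Then $|p|\le1$, and $\Delta=|p'-p|=2|a^{(j)}_i|/w_j$ is at least $2$. Hence $1+p^2\le2$ and
\[1+p'^2\le1+(\Delta+1)^2\le\frac{\Delta^2}{4}+\frac{9\Delta^2}{4}=\frac{5\Delta^2}{2}.\]
The angle $\theta$ between $(1,p)$ and $(1,p')$ therefore satisfies
\[\sin^2\theta=\frac{\Delta^2}{(1+p^2)(1+p'^2)}\ge\frac15.\]
As $|\cos\theta|$ is one of the factors of $\gamma(v,i)$, we get $\gamma(v,i)\le\sqrt{4/5}\le9/10$.
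\end{proof}

All terms on the left side of~\eqref{eq:angles} are non-negative, and by Claim~\ref{claim:angle} each blocked index contributes at least $1/10$. So at most $20(m+d)$ indices are blocked at $v$.
\end{proof}

\begin{remark}
The proof also recovers the bound $m\ge n/2$ of~\cite{SXnondegenerate} for nondegenerate covers by $m$ hyperplanes. Take $G=1$, and take planks of a common width $w$ around the hyperplanes. If $v$ lies on the $j$-th hyperplane and $a^{(j)}_i\ne0$, then $\gamma(v,i)\le w/(2|a^{(j)}_i|)$. So all $\gamma(v,i)$ tend to zero as $w\to0$, and~\eqref{eq:angles} gives $n\le2m$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:plank}]
It suffices to prove the second statement, since the first is the case $G=1$. Write each $P_j$ as a union of $\lceil w_j/\alpha_j\rceil$ planks with normal vector $a^{(j)}$ and width at most $\alpha_j$. Let $m'=\sum_j\lceil w_j/\alpha_j\rceil$ be the total number of these thinner planks. Applying Proposition~\ref{prop:key} to them, we find a vertex $v$ with $G(v)\ne0$ at which at most $20(m'+d)$ indices are blocked. By assumption, $v$ lies in one of the thinner planks, say in a part of $P_j$. Then every index $i$ with $|a^{(j)}_i|\ge\alpha_j$ is blocked at $v$. There are at least $N$ such indices, so $N\le20(m'+d)$.
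\end{proof}

We now turn to Theorem~\ref{thm:slicing}. The plan is to fix the direction $i$ first. The layered hyperplanes are then encoded by a polynomial $G_i$ of small degree, and the spread hyperplanes by planks whose widths depend on $i$. To construct $G_i$ we need the following form of a theorem of Alon and F\"uredi.

\begin{theorem}[\cite{AF}]\label{thm:AF}
If a real polynomial in $s$ variables is non-zero at exactly one point of $\bin^s$, then its degree is at least $s$.
\end{theorem}

\begin{proposition}\label{prop:layered}
Let $H_1,\dots,H_k$ be hyperplanes with $K$-layered normal vectors. For all but at most $100Kk$ indices $i$, there is a polynomial $G_i$ of degree at most $5Kk$, not identically zero on $\bin^n$, with the following property: if $x\in\bin^n$ and $G_i(x)\ne0$, then none of $H_1,\dots,H_k$ slices the edge $xx^i$.
\end{proposition}

\begin{proof}
We may discard the hyperplanes that slice no edge, and if none is left we take $G_i=1$. We first replace each remaining hyperplane by a list of affine functions with integer coefficients.

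Let $H_j$ have the equation $\ang{a,x}=b$, where $a=\lambda_1c^{(1)}+\dots+\lambda_rc^{(r)}$ is as in the definition of a layered vector. Among the vertices $y$ with $\ang{a,y}<b$, choose one for which $\ang{a,y}$ is largest. Define
\[f_{j,t}(x)=\ang{c^{(t)},x-y}\quad\text{for }t=1,\dots,r,\qquad\text{and}\qquad f_{j,r+1}(x)=-1.\]
For $x\in\bin^n$, let $\delta_j(x)$ be the least $t$ with $f_{j,t}(x)\ne0$, and let $\sigma_j(x)$ be the sign of $f_{j,\delta_j(x)}(x)$. The values $f_{j,t}(x)$ are integers, and $|f_{j,t}(x)|\le\|c^{(t)}\|_1$ for $t\le r$. So the condition on the numbers $\lambda_t$ shows that $\ang{a,x-y}$ is non-zero with sign $\sigma_j(x)$ if $\delta_j(x)\le r$, while $\ang{a,x-y}=0$ if $\delta_j(x)=r+1$. By the choice of $y$, it follows that $\sigma_j(x)$ is negative exactly when $\ang{a,x}<b$. In particular, $H_j$ can only slice an edge whose endpoints have different values of $\sigma_j$.

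Now choose a vertex $z$ minimizing $\delta_1(z)+\dots+\delta_k(z)$, and let $g_j=f_{j,\delta_j(z)}$ for $j=1,\dots,k$. Then $g_j(z)\ne0$ for all $j$. Let $h_1,\dots,h_\ell$ be a list of all the functions $f_{j,t}$ with $t<\delta_j(z)$. These all vanish at $z$. Let $T$ be the set of indices $i$ such that $x_i$ has a non-zero coefficient in at least one of $h_1,\dots,h_\ell$. The following claim adapts the main argument of~\cite{SXnondegenerate}, with the sum of the $\delta_j$ in place of the number of hyperplanes through a vertex.

\begin{claim}\label{claim:T}
We have $|T|\le2k$.
\end{claim}

\begin{proof}
For the proof of this claim we reflect coordinates so that $z=0$. Then $h_1,\dots,h_\ell$ have constant term zero. Partition $T$ into sets $T_1,\dots,T_\ell$ by putting $i$ into $T_s$ if $h_s$ is the first function on the list that involves $x_i$. Inside each $T_s$, choose a subset $S_s$ of size at least $|T_s|/2$ on which the coefficients of $h_s$ have a common sign. The union $S$ of these subsets has size at least $|T|/2$.

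Let $x\ne0$ be a vertex whose non-zero coordinates all lie in $S$, and let $s$ be minimal such that $x$ has a non-zero coordinate in $S_s$. The function $h_s$ only involves variables with indices in $T_1\cup\dots\cup T_s$. Hence $h_s(x)$ is a non-empty sum of non-zero terms of the same sign, and so $h_s(x)\ne0$. Writing $h_s=f_{j,t}$ with $t<\delta_j(z)$, we obtain $\delta_j(x)<\delta_j(z)$. By the choice of $z$, there must then be an index $j'$ with $\delta_{j'}(x)>\delta_{j'}(z)$, and this implies $g_{j'}(x)=0$.

Thus, on the subcube $\bin^S$, the product $g_1\cdots g_k$ is non-zero only at the origin. Theorem~\ref{thm:AF} gives $k\ge|S|\ge|T|/2$.
\end{proof}

Let $Q$ be the set of vertices that agree with $z$ in all coordinates in $T$. The functions $h_1,\dots,h_\ell$ vanish on all of $Q$. Therefore
\begin{equation}\label{eq:sign}
\text{if $x\in Q$ and $g_j(x)\ne0$, then $\sigma_j(x)$ is the sign of $g_j(x)$.}
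\end{equation}
Consider the polynomial
\[G(x)=\prod_{i\in T}(x_i+z_i-1)\cdot\prod_{j=1}^kg_j(x).\]
It has degree at most $3k$ by Claim~\ref{claim:T}. For a vertex $x$, we have $G(x)\ne0$ if and only if $x\in Q$ and $g_j(x)\ne0$ for all $j$. In particular $G(z)\ne0$.

We apply Proposition~\ref{prop:key} to $G$ and to the planks $\{x:|g_j(x)-e|\le1/2\}$, where $g_j$ is non-constant and $e$ is an integer with $1\le|e|\le K$. There are at most $2Kk$ of these planks. Each has width $1$ and an integer normal vector. We obtain a vertex $v$ with $G(v)\ne0$ at which at most $20(2K+3)k\le100Kk$ indices are blocked.

Let $i$ be an index that is not blocked at $v$, and let $J_i$ be the set of all $j$ such that $g_j$ involves $x_i$. Since both $G(v)$ and $G(v^i)$ are non-zero, we have $i\notin T$. Moreover, for $j\in J_i$ the vertex $v$ lies in none of the planks defined by $g_j$. Hence the polynomial
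\[G_i(x)=G(x)\cdot\prod_{j\in J_i}\ \prod_{1\le|e|\le K}(g_j(x)-e)\]
is non-zero at $v$. Its degree is at most $3k+2Kk\le5Kk$.

Finally, let $x$ be any vertex with $G_i(x)\ne0$. Then $x\in Q$, and also $x^i\in Q$ because $i\notin T$. For $j\notin J_i$ we have $g_j(x^i)=g_j(x)\ne0$. For $j\in J_i$, the integer $g_j(x)$ has absolute value larger than $K$, while $|g_j(x^i)-g_j(x)|\le K$. In both cases $g_j(x)$ and $g_j(x^i)$ are non-zero and have the same sign. By~\eqref{eq:sign} we get $\sigma_j(x)=\sigma_j(x^i)$, so $H_j$ does not slice the edge $xx^i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slicing}]
Let $k=|\cH|$. We may assume $k\le n/(240K^2)$, since otherwise the statement is trivial. Let $\ang{a^{(j)},x}=b_j$ for $j\in J$ be the equations of the hyperplanes in $\cH$ with $K$-spread normal vectors, and put
\[\alpha_j=\frac{\|a^{(j)}\|_1}{Kn}\quad\text{for }j\in J,\qquad\qquad s_i=\sum_{j\in J}\frac{|a^{(j)}_i|}{\|a^{(j)}\|_1}\quad\text{for }i=1,\dots,n.\]
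Note that $s_1+\dots+s_n=|J|\le k$. The other hyperplanes in $\cH$ have $K$-layered normal vectors, and we apply Proposition~\ref{prop:layered} to them. It provides a polynomial $G_i$ for all $i$ outside a set $E$ of size at most $100Kk$.

\begin{claim}\label{claim:column}
If $i\notin E$ and all edges in direction $i$ are sliced by $\cH$, then $s_i\ge1/(80K^2)$.
\end{claim}

\begin{proof}
Let $x$ be a vertex with $G_i(x)\ne0$. By the property of $G_i$, the edge $xx^i$ must be sliced by a hyperplane $\ang{a^{(j)},x}=b_j$ with $j\in J$. The value of $\ang{a^{(j)},x}-b_j$ changes by $|a^{(j)}_i|$ along this edge, and it changes sign. So $a^{(j)}_i\ne0$ and $|\ang{a^{(j)},x}-b_j|<|a^{(j)}_i|$.

This shows that the planks $P(a^{(j)},b_j,2|a^{(j)}_i|)$, for $j\in J$ with $a^{(j)}_i\ne0$, cover all vertices at which $G_i$ is non-zero. Each $a^{(j)}$ has at least $\lceil n/K\rceil$ entries of absolute value at least $\alpha_j$. Theorem~\ref{thm:plank} therefore gives
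\[\frac{n}{20K}-5Kk\le\sum_{j\in J}\left(1+\frac{2|a^{(j)}_i|}{\alpha_j}\right)\le k+2Kn\,s_i.\]
Since $k+5Kk\le6Kk\le n/(40K)$, we conclude that $2Kn\,s_i\ge n/(40K)$, as claimed.
\end{proof}

At most $80K^2k$ indices $i$ satisfy $s_i\ge1/(80K^2)$. By Claim~\ref{claim:column}, the number of directions in which all edges are sliced is therefore at most $100Kk+80K^2k\le240K^2k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
Let the hyperplanes be $\ang{a^{(j)},x}=b_j$ for $j=1,\dots,k$, and define $\alpha_j$ and $s_i$ as in the previous proof. Let $I$ consist of $q$ indices $i$ with the smallest values of $s_i$, so that $\sum_{i\in I}s_i\le qk/n$. Put $w_j=\max\{\alpha_j,\ 2\sum_{i\in I}|a^{(j)}_i|\}$.

Every vertex $v$ lies in a $q$-dimensional face whose free coordinates are those in $I$. If the $j$-th hyperplane meets this face, then $|\ang{a^{(j)},v}-b_j|\le\sum_{i\in I}|a^{(j)}_i|\le w_j/2$. So the planks $P(a^{(j)},b_j,w_j)$ cover $\bin^n$, and Theorem~\ref{thm:plank} yields
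\[\frac n{20K}\le\sum_{j=1}^k\lceil w_j/\alpha_j\rceil\le k+2Kn\sum_{i\in I}s_i\le3Kqk.\qedhere\]
\end{proof}

\begin{remark}\label{rem:sparse}
The same tools apply to some sparse real normal vectors. Suppose that $k$ hyperplanes $\ang{a^{(j)},x}=b_j$ slice all edges.

(i) Assume that for some common $N$, each $a^{(j)}$ has at most $KN$ non-zero entries, and at least $N$ entries of absolute value at least $\alpha_j=\|a^{(j)}\|_1/(KN)$. For each direction $i$, the planks $P(a^{(j)},b_j,2|a^{(j)}_i|)$ with $a^{(j)}_i\ne0$ cover $\bin^n$. So Theorem~\ref{thm:plank} gives $\sum_j\lceil2|a^{(j)}_i|/\alpha_j\rceil\ge N/20$. Summing over $i$, we get $3KNk\ge nN/20$, that is, $k\ge n/(60K)$.

(ii) Assume instead that for each $j$, the absolute values of the non-zero entries of $a^{(j)}$ are covered by $s$ intervals of the form $[\beta,2\beta]$ with $\beta>0$. The supports may now have arbitrary sizes. For each such interval, cut $P(a^{(j)},b_j,4\beta)$ into four planks of width $\beta$. With respect to these planks, of which there are at most $4sk$, every index is blocked at every vertex. Proposition~\ref{prop:key} with $G=1$ gives $k\ge n/(80s)$. For integer entries of absolute value at most $C$ one can take $s=\lfloor\log_2C\rfloor+1$, whereas the bound in~\cite{SXnondegenerate} is $n/(4C)$.
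\end{remark}

\end{document}
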